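\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\thethm}{\arabic{section}-\arabic{thm}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}
\renewcommand{\thesubsection}{\S\arabic{section}-\arabic{subsection}}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}\newcommand{\M}{\mathfrak M}\newcommand{\E}{\mathbf E}
\newcommand{\hE}{\widehat{\mathbf E}}\newcommand{\hP}{\widehat\Phi}
\newcommand{\CL}{\mathrm{CL}}\newcommand{\Cpin}{\mathrm{Cpin}}
\newcommand{\Spin}{\mathrm{Spin}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\vol}{\mathrm{vol}}
\newcommand{\kk}{\mathfrak k}\newcommand{\cR}{\mathcal R}\newcommand{\cG}{\mathcal G}
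\newcommand{\cO}{\mathcal O}\newcommand{\w}{\wedge}\newcommand{\ii}{\sqrt{-1}}
\title[Deformations of generalized structures]{On unobstructed deformations and the local Torelli theorem for generalized geometric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this paper we improve Goto's criterion for unobstructed deformations and the local Torelli theorem for closed forms in an orbit of the conformal pin group. We need ellipticity in one degree only, and we weaken the cohomological condition. For a class of orbits containing the generalized Calabi-Yau (metrical), hyperK\"ahler, $G_2$ and $\Spin(7)$ orbits, we prove with no further hypothesis that the moduli space is a manifold immersed by the period map. The hyperK\"ahler orbit in dimension at least $8$ violates both hypotheses of the original criterion. We also show that ellipticity implies the cohomological condition for every structure which is parallel for a Ricci-flat metric. Counterexamples show that the remaining hypotheses cannot be omitted.
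\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{Go1} Goto treated Calabi-Yau, hyperK\"ahler, $G_2$ and $\Spin(7)$ structures together, as systems of closed forms. In \cite{Go2} he carried this method over to the generalized geometry of Hitchin \cite{Hi} and Gualtieri \cite{Gu1}. One fixes a real vector space $V$ of dimension $n$ and an orbit $\B(V)$ of the conformal pin group of $V\oplus V^*$ in $\oplus^l\w^*V^*$. A $\B(V)$-structure on a compact oriented $n$-manifold $X$ is a closed system of forms $\Phi$ which lies in this orbit at every point. Dividing by diffeomorphisms isotopic to the identity and by exact $b$-fields gives the moduli space $\M_\B(X)$. It carries the period map $P_\B$ to $H^*_{dR}(X):=\oplus^lH^*(X,\R)$. The filtration of the Clifford algebra gives a subcomplex of the de Rham complex,
\[
\#_\Phi:\quad \E^{-1}\to\E^0\xrightarrow{d_0}\E^1\xrightarrow{d_1}\E^2\to\cdots,\qquad \E^k=\CL^{k+1}\cdot\Phi,
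\]
and hence maps $p^k:H^k(\#_\Phi)\to H^*_{dR}(X)$. The orbit is \emph{elliptic} if these complexes are elliptic at degrees $1$ and $2$. The structure is \emph{topological} if $p^1$ and $p^2$ are injective, and the orbit is topological if all its structures are. The main theorem of \cite{Go2}, theorem 3-7, says that a topological structure in an elliptic orbit has unobstructed deformations, which the period map embeds locally.

This approach was published in \cite{Go3}, with applications to generalized Calabi-Yau and $\mathrm{SU}(n)$ structures. Papayanov \cite{Pa} recast \cite{Go1} in terms of $L_\infty$-algebras, again relying on injectivity in cohomology. For Calabi-Yau manifolds it is known that degeneration of a spectral sequence can replace the $\partial\bar\partial$-lemma \cite{KKP}. In \cite{Go1,Go2} the hypotheses are checked one geometry at a time. The paper \cite{Go2} leaves open the generalized hyperK\"ahler and $G_2$ cases, and the Torelli theorem in the $\Spin(7)$ case.

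We attach to $\Phi$ a closed form $\hP$ with values in a flat bundle, its \emph{saturation}. It has a map $\hat p^2$ of its own, which is injective whenever $p^2$ is. Our criterion is the following.

\medskip\noindent\textbf{Theorem \ref{main}} (short form)\textbf{.} \emph{Suppose only that $\#_\Phi$ is elliptic at degree $1$. If $\hat p^2$ is injective, then $\Phi$ is unobstructed. If $p^1$ is injective, then $P_\B$ embeds a neighborhood of $[\Phi]$ as a locally closed real analytic subset of $H^*_{dR}(X)$. If both are injective, this subset is a submanifold of dimension $\dim H^1(\#_\Phi)$.}\medskip

This contains Goto's theorem. We then remove the cohomological hypotheses for two large classes of structures. The first consists of the \emph{split} orbits of definition \ref{split}, an algebraic condition on the orbit alone.

\medskip\noindent\textbf{Theorems \ref{splitthm} and \ref{four}.} \emph{For a split orbit and any compact oriented $X$, all structures are unobstructed, $\M_\B(X)$ is a Hausdorff real analytic manifold, and $P_\B$ is an immersion. The generalized Calabi-Yau (metrical), hyperK\"ahler, $G_2$ and $\Spin(7)$ orbits are split.}\medskip

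In dimension at least $8$ the generalized hyperK\"ahler orbit is neither elliptic nor topological (proposition \ref{HK}). So both of our changes to the criterion are used there. The second class consists of parallel structures, in an arbitrary orbit.

\medskip\noindent\textbf{Theorem \ref{par}} (short form)\textbf{.} \emph{Let $\Phi$ be parallel for a Ricci-flat metric, or more generally for a metric with no irreducible symmetric or quaternion-K\"ahler local factor. If $\#_\Phi$ is elliptic at degree $k$, then $p^k$ is injective. In particular, in an elliptic orbit every such structure is topological.}\medskip

One would like to go further and drop ellipticity altogether, or to assume only the injectivity of $p^1$, which is the differential of the period map. Neither is possible. There is a topological structure on the $3$-torus near which the period map is not injective (proposition \ref{torus}). For generalized $\SL_m(\C)$ structures, injectivity of $p^1$ implies unobstructedness exactly when $m\le3$ (theorem \ref{SL}). We do not decide whether a topological structure can be obstructed when ellipticity fails.

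The paper is organized as follows. Section 1 defines the saturation. Section 2 proves the criterion by Kuranishi's method, which was used for generalized complex structures in \cite{Gu1}. That the obstructions are exact sections of $\E^2$ is Goto's observation. Section 3 treats split orbits. The decomposition of $d$ used there comes from the Hodge theory of Gualtieri \cite{Gu2} and Cavalcanti \cite{Ca}. The description of the exceptional structures by pairs of spinors is due to Witt \cite{Wi}, who also showed that compact generalized $G_2$ structures come from parallel spinors. Section 4 shows that any identity between $d$ and parallel endomorphisms which holds in flat space holds for the metrics above. Particular identities of this kind, and lemmas of $\partial\bar\partial$ type, appear in \cite{Ch,Ve,LL,PR}. Our proof uses Bryant's involutivity theorem \cite{Br}. Section 5 gives the counterexamples.

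\section{Clifford connections and saturations}

\subsection{Notation}
Put $W=V\oplus V^*$ and $S=\w^*V^*$. The action $(v+\eta)\cdot\psi=i_v\psi+\eta\w\psi$ identifies the Clifford algebra $\CL$ of $W$ with $\mathrm{End}(S)$. Let $\CL^k$ be the span of the products of $k,k-2,\dots$ vectors. The graded commutator satisfies
\[
[\CL^j,\CL^k]\subset\CL^{j+k-2}.
\]
The conformal pin group $\Cpin$ is a real algebraic group with Lie algebra $\CL^2$. Hence its orbits are embedded submanifolds and its isotropy groups have finitely many components.

Let $\B(V)$ be the orbit of $\Phi_V\ne0$. Throughout, $X$ is compact, connected and oriented, and $\mathcal E_\B(X)$ is the space of smooth systems of forms lying pointwise in the orbit, with the $C^\infty$ topology. Two such systems are \emph{equivalent} if one is obtained from the other by $\Psi\mapsto e^{d\gamma}\w f^*\Psi$, with $\gamma$ a $1$-form and $f\in\mathrm{Diff}_0(X)$. We use the same letters for vector spaces and for the corresponding bundles on $X$.

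Let $\Phi=(\phi_1,\dots,\phi_l)$ be a $\B(V)$-structure. It is \emph{unobstructed} if every closed section of $\E^1$ is the initial velocity of a smooth family of $\B(V)$-structures through $\Phi$. The complex $\#_\Phi$ is \emph{elliptic at degree $k$} if the kernel of $\xi\w$ on $\E^k$ is $\xi\w\E^{k-1}$ for every covector $\xi\neq0$. We put
\[
A^k=\{c\in\CL^k\mid c\cdot\Phi=0\}.
\]
A connection on the bundle $S$ is a \emph{Clifford connection} if its connection form in local coordinates takes values in $\CL^2$. Such a connection preserves each $\CL^k$, and
\begin{equation}\label{dtau}
d=\sum_i dx^i\cdot\nabla_i+\tau,\qquad\tau\in\Gamma(\CL^3).
\end{equation}

\begin{lem}\label{conn}
There is a Clifford connection with $\nabla\Phi=0$. For any such connection $\tau\in\Gamma(A^3)$.
\end{lem}
\begin{proof}
Locally $\Phi=h\cdot\Phi_V$ with $h$ a map to $\Cpin$, and we can take $\nabla_i=\partial_i-(\partial_ih)h^{-1}$. We patch by a partition of unity. Finally $\tau\cdot\Phi=d\Phi=0$.
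\end{proof}

\subsection{The saturation}
\begin{dfn}
Let $N=\{\psi\in S\mid A^3\cdot\psi=0\}$. The saturation $\hP$ of $\Phi$ is the inclusion $N\to S$, regarded as a form with values in $N^*$. We put $\hE^k=\CL^{k+1}\cdot\hP\subset\Hom(N,S)$.
\end{dfn}

We have $A^1\subset A^3$, and $e\cdot A^2\subset A^3$ for an invertible vector $e$. Hence $A^k\cdot N=0$ for $k\le3$. A connection as in lemma \ref{conn} preserves $A^3$ and therefore $N$. Its curvature takes values in $A^2$, and so does the difference of two such connections. Thus $N$ has a canonical flat connection, for which the $\phi_j$ are flat sections.

\begin{prop}\label{sat}
The bundles $\hE^k$ form a subcomplex $\widehat\#_\Phi$ of the de Rham complex with coefficients in $N^*$. Evaluation on $\phi_1,\dots,\phi_l$ is a chain map $\widehat\#_\Phi\to\#_\Phi$ which is bijective in degrees $\le2$. Let
\[
\hat p^k:H^k(\widehat\#_\Phi)\to H^*(X,N^*)
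\]
be the natural map. If $p^2$ is injective, then so is $\hat p^2$.
\end{prop}
\begin{proof}
For $c\in\Gamma(\CL^k)$, formula \eqref{dtau} gives $d(c\hP)=(\sum dx^i\cdot\nabla_ic+[\tau,c])\hP$, which lies in $\CL^{k+1}\hP$. Evaluation on flat sections commutes with $d$. It is bijective in degrees $\le2$ because $A^k\cdot N=0$ for $k\le3$. Now let $c\hP\in\Gamma(\hE^2)$ be exact. Then $c\Phi$ is exact. If $p^2$ is injective, $c\Phi=d(a\Phi)$ with $a\in\Gamma(\CL^2)$, and hence $c\hP=d(a\hP)$.
\end{proof}

For a section $v$ of $\E^k$ with $k\le2$ we write $\hat v$ for the corresponding section of $\hE^k$. The next lemma is a form of \cite[proposition 2-8]{Go2}.

\begin{lem}\label{nonlin}
For $a\in\Gamma(\CL^2)$, the form $v=e^{-a}d(e^a\Phi)$ is a section of $\E^2$, and $\hat v=e^{-a}d(e^a\hP)$.
\end{lem}
\begin{proof}
By \eqref{dtau} the two expressions are $c\Phi$ and $c\hP$, where
\[
c=\sum_i(e^{-a}dx^ie^a)(e^{-a}\nabla_ie^a)+e^{-a}\tau e^a .
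\]
Conjugation by $e^a$ preserves each $\CL^k$, and $e^{-a}\nabla_ie^a=\int_0^1e^{-ta}(\nabla_ia)e^{ta}dt$ lies in $\CL^2$. So $c\in\Gamma(\CL^3)$.
\end{proof}

\section{Deformations of generalized geometric structures}

\subsection{The criterion}
\begin{thm}\label{main}
Let $\Phi$ be a $\B(V)$-structure such that $\#_\Phi$ is elliptic at degree $1$. Then $H^1(\#_\Phi)$ has finite dimension. There are a ball $U$ about $0$ in $H^1(\#_\Phi)$ and a smooth family $\Phi_s\in\mathcal E_\B(X)$, $s\in U$, with $\Phi_0=\Phi$ and the following properties.
\begin{enumerate}
\item The set $Z=\{s\in U\mid d\Phi_s=0\}$ is real analytic. Every $\B(V)$-structure near $\Phi$ is equivalent to some $\Phi_s$ with $s\in Z$.
\item If $\ker\hat p^2$ has finite dimension $r$, then $Z$ is defined by $r$ analytic equations. If $\hat p^2$ is injective, then $Z=U$ and $\Phi$ is unobstructed.
\item If $p^1$ is injective, then $s\mapsto[\Phi_s]$ is a homeomorphism from a neighborhood of $0$ in $Z$ onto a neighborhood of $[\Phi]$ in $\M_\B(X)$. In this chart $P_\B$ is the restriction of an analytic embedding $U\to H^*_{dR}(X)$.
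\end{enumerate}
\end{thm}

We prove the theorem in \S2-3, after constructing the family and a slice.

\subsection{Construction of deformations}
Choose a Riemannian metric on $X$ and an integer $k>n/2+2$. By hypothesis $\Box=d_0d_0^*+d_1^*d_1$ is elliptic on $\E^1$. Let $\mathbb H$ be its kernel, $\mathrm{pr}$ the orthogonal projection to $\mathbb H$, and $\cG$ the Green operator. The operators $d_0d_0^*$ and $d_1^*d_1$ commute with $\Box$ and hence with $\cG$. It follows that $\mathbb H\cong H^1(\#_\Phi)$ and $d_0^*\cG d_1^*=0$. We use no Green operator in any other degree.

Choose a complement of $A^2$ in $\CL^2$. Each section $u$ of $\E^1$ is $a\Phi$ for a unique section $a$ of this complement. We put
\[
\Phi(u)=e^a\Phi,\qquad F(u)=e^{-a}d(e^a\Phi).
\]
The map $u\mapsto\Phi(u)$ parametrizes a $C^0$-neighborhood of $\Phi$ in $\mathcal E_\B(X)$. By lemma \ref{nonlin}, $F$ is an analytic map $L^2_k(\E^1)\to L^2_{k-1}(\E^2)$. Its derivative at $0$ is $d_1$.

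\begin{lem}\label{family}
For $s$ in a small ball $U\subset\mathbb H$ there is a unique small $u=u(s)\in L^2_k(\E^1)$ with
\begin{equation}\label{kur}
d_0^*u=0,\qquad d_1^*F(u)=0,\qquad\mathrm{pr}\,u=s.
\end{equation}
It is an analytic function of $s$ with values in every $L^2_j$, and $u(s)=s+O(|s|^2)$.
\end{lem}
\begin{proof}
The map $\Theta(u)=u+\cG d_1^*(F(u)-d_1u)$ is analytic on $L^2_k$ and its derivative at $0$ is the identity. We have $d_0^*\Theta(u)=d_0^*u$. When this vanishes, $\Theta(u)=\mathrm{pr}\,u+\cG d_1^*F(u)$. Thus \eqref{kur} is equivalent to $\Theta(u)=s$, and the inverse function theorem applies.

The operator $\Box\Theta(u)=d_0d_0^*u+d_1^*F(u)$ is a quasilinear differential operator, elliptic for small $u$. Hence $u(s)$ is smooth. By elliptic regularity the derivative of $\Theta$ at $u(s)$ is invertible on $L^2_j$ for all $j\ge k$. The inverse function theorem in $L^2_j$ gives the rest.
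\end{proof}

\begin{lem}\label{slice}
Every $\Psi\in\mathcal E_\B(X)$ near $\Phi$ is equivalent to $\Phi(u)$ for a smooth $u$ with $d_0^*u=0$, such that $u\to0$ in $L^2_k$ as $\Psi\to\Phi$.
\end{lem}
\begin{proof}
The operator $\pi=d_0d_0^*\cG$ is a bounded projection on each Sobolev space. Its kernel is $\ker d_0^*$, and $d_1\pi=0$. Fix a linear right inverse of the bundle map $T\oplus T^*\to\E^0$. For a small section $z$ of $\E^1$, use it to write $d_0^*z=(v+\gamma)\cdot\Phi$. Let $f_v(x)=\exp_xv(x)$ and define $u(z,\Psi)$ by
\[
e^{d\gamma}\w f_v^*\Psi=\Phi(u(z,\Psi)).
\]
For $z\in\pi L^2_{k+2}$ and $\Psi$ of class $L^2_{k+2}$, the map $(z,\Psi)\mapsto\pi u(z,\Psi)\in\pi L^2_k$ is $C^1$, by the usual differentiability of composition in Sobolev spaces \cite{Eb}. Its derivative in $z$ at $(0,\Phi)$ is
\[
z\mapsto d((v+\gamma)\cdot\Phi)=d_0d_0^*z=\Box z,
\]
which is an isomorphism. The implicit function theorem gives $z=z(\Psi)$ with $d_0^*u(z,\Psi)=0$.

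It remains to see that $z$ is smooth when $\Psi$ is. It is of class $C^{4,\alpha}$ and solves
\[
d_0d_0^*\,u(z,\Psi)+(d_1^*d_1)^2z=0.
\]
This is a fourth order differential equation with smooth coefficients. The symbol of its linearization is close to that of $\Box^2$. So it is elliptic, and $z$ is smooth.
\end{proof}

\subsection{Proof of theorem \ref{main}}
Put $\Phi_s=\Phi(u(s))$ and $\kappa(s)=F(u(s))$. We shrink $U$ when necessary.

(1) The set $Z$ is the zero set of the analytic function $\|\kappa(s)\|^2_{L^2}$. If $\Psi$ is closed, the section $u$ of lemma \ref{slice} satisfies \eqref{kur} with $s=\mathrm{pr}\,u$. Hence $u=u(s)$ and $s\in Z$.

(2) Let $O$ be the space of $v\in\Gamma(\E^2)$ such that $d_1^*v=0$ and $\hat v$ is exact. It is orthogonal to the image of $d_1$, so it injects into $\ker\hat p^2$. The set $Z'=\{s\mid\kappa(s)\perp O\}$ contains $Z$ and is defined by at most $r$ analytic equations.

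Suppose that $Z'\ne Z$ in every neighborhood of $0$. The curve selection lemma gives an analytic arc $s(t)$ in $Z'$ with $s(0)=0$ and
\[
\kappa(s(t))=t^jv+O(t^{j+1}),\qquad v\neq0.
\]
Then $v\perp O$, and $d_1^*v=0$ by \eqref{kur}. Write $\Phi_{s(t)}=e^{a(t)}\Phi$. By lemma \ref{nonlin}, $d(e^{a(t)}\hP)=t^j\hat v+O(t^{j+1})$, so $\hat v$ is exact. Thus $v\in O$, a contradiction. Hence $Z=Z'$ near $0$.

If $r=0$ then $Z=U$. A closed section of $\E^1$ has the form $s+d((v+\gamma)\cdot\Phi)$ with $s\in\mathbb H$ and $v+\gamma\in\Gamma(T\oplus T^*)$. It is the initial velocity of $e^{td\gamma}\w f_t^*\Phi_{ts}$, where $f_t$ is the flow of $v$.

(3) Let $\Pi$ be the projection to ordinary harmonic forms. The analytic map $s\mapsto\Pi\Phi_s$ has derivative $p^1$ at $0$, so it embeds $U$. On $Z$ it equals $P_\B([\Phi_s])$. Since $P_\B$ is continuous, $s\mapsto[\Phi_s]$ is a homeomorphism of $Z$ onto its image. The quotient map to $\M_\B(X)$ is open, so by (1) this image contains a neighborhood of $[\Phi]$. \qed

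\section{Split orbits and generalized hyperK\"ahler, $G_2$ and $\Spin(7)$ structures}

\subsection{Split orbits}
A \emph{generalized metric} is an orthogonal decomposition $W=C_+\oplus C_-$ into a positive and a negative definite subspace.

\begin{dfn}\label{split}
The orbit of $\Phi_V$ is split if there are a generalized metric and subalgebras $\kk_\pm\subset\mathfrak{spin}(C_\pm)$ such that $N=\{\psi\in S\mid\kk_+\psi=\kk_-\psi=0\}$.
\end{dfn}

For example, let $\kk_\pm$ be any subalgebras which annihilate some nonzero form. If the components of $\Phi_V$ span all the forms annihilated by $\kk_+\oplus\kk_-$, then the orbit is split. Indeed $N$ contains these components and is annihilated by $A^2\supset\kk_\pm$.

\begin{thm}\label{splitthm}
Let $\B(V)$ be split. For every $\B(V)$-structure, $\widehat\#_\Phi$ is elliptic in all degrees, and $p^1$ and all $\hat p^k$ are injective. Consequently every structure is unobstructed, $\M_\B(X)$ is a Hausdorff real analytic manifold, and $P_\B$ is an analytic immersion.
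\end{thm}

We begin with some algebra. We may enlarge $\kk_\pm$ to $A^2\cap\mathfrak{spin}(C_\pm)$ without changing $N$. Let $\CL_\pm$ be the Clifford algebra of $C_\pm$ and put $M_\pm=\CL_\pm/\CL_\pm\kk_\pm$. A left ideal of $\mathrm{End}(S)$ is the annihilator of its common kernel. Therefore
\[
\Hom(N,S)=\CL/\CL(\kk_+\oplus\kk_-)=M_+\otimes M_-,\qquad\hP=1\otimes1.
\]
This space is graded by $\Z_2\times\Z_2$. Let $M^p_\pm$ be the image of $\CL_\pm^p$ and put $F^{p,q}=M_+^p\otimes M_-^q$. Then $\hE^{k-1}=\sum_{p+q=k}F^{p,q}$, and
\begin{equation}\label{cap}
F^{p,q}\cap F^{p',q'}=F^{\min(p,p'),\min(q,q')}\quad\text{if }p\equiv p',\ q\equiv q'\pmod2.
\end{equation}
We use two simple facts.
\begin{enumerate}
\item[(a)] The map $e\mapsto e\cdot1$ is injective on $C_\pm$, since nonzero elements of $C_\pm$ are invertible.
\item[(b)] If $a\in\mathfrak{spin}(C_\pm)$ and $a\cdot1\in\R1$, then $a\in\kk_\pm$. Indeed $a$ has no nonzero real eigenvalue, because $\Spin(C_\pm)$ is compact.
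\end{enumerate}

\begin{lem}\label{compact}
The isotropy group $H$ of $\Phi_V$ is compact, and $C_\pm$ can be chosen to be $H$-invariant.
\end{lem}
\begin{proof}
We have $\CL^2=\R\oplus\mathfrak{spin}(C_+)\oplus\mathfrak{spin}(C_-)\oplus C_+C_-$. By the grading, (a) and (b), the annihilator $A^2$ of $1\otimes1$ is $\kk_+\oplus\kk_-$. So the identity component of $H$ is compact, and hence $H$ is compact. It therefore preserves some generalized metric $C'_\pm$. The involution of $W$ defining $C'_\pm$ commutes with $\kk_\pm$, so it preserves the definite subspaces $[\kk_\pm,W]\subset C_\pm$. These must lie in $C'_\pm$, which means $\kk_\pm\subset\mathfrak{spin}(C'_\pm)$.
\end{proof}

We make this choice from now on. Then a $\B(V)$-structure determines a generalized metric on $X$, subbundles $F^{p,q}$ and, after averaging over $H$, a metric on $N$. All of these are parallel for the connection of lemma \ref{conn}. The generalized metric is the transform of $\{v\pm g(v)\}$ by $e^b$, for a Riemannian metric $g$ and a $2$-form $b$. We give $S$ the norm $|e^{-b}\w\psi|_g$. Let $d^*$ be the adjoint of $d$ for this norm and the volume of $g$, and put $\Delta=dd^*+d^*d$.

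\begin{lem}\label{Dpm}
The operators $D_\pm=\frac12(d\mp d^*)$ satisfy $D_+\Gamma(F^{p,q})\subset\Gamma(F^{p+1,q})$ and $D_-\Gamma(F^{p,q})\subset\Gamma(F^{p,q+1})$. The Laplacian $\Delta$ preserves each $\Gamma(F^{p,q})$.
\end{lem}
\begin{proof}
In \eqref{dtau} decompose $dx^i=dx^i_++dx^i_-$ and $\tau=\tau_++\tau_-$ into parts of bidegree (odd, even) and (even, odd). Put $D'_\pm=\sum dx^i_\pm\nabla_i+\tau_\pm$.

Both $\tau_\pm$ annihilate $1\otimes1$. Write $\tau_+=\tau'+\sum e_ja_j$, where $\tau'\in\CL^3_+$, the $e_j$ are a basis of $C_+$, and $a_j\in\mathfrak{spin}(C_-)$. Project the equation $\tau_+(1\otimes1)=0$ to $M_+\otimes(M_-/\R1)$. By (a) and (b) we get $a_j\in\kk_-$, and then $\tau'\cdot1=0$. Taking commutators gives $a_jM_-^q\subset M_-^q$ and $\tau'M_+^p\subset M_+^{p+1}$. So $D'_+$ has the stated property, and $D'_-$ is treated in the same way.

The operators $D'_\pm$ are the same for all Clifford connections preserving $C_\pm$, since two of these differ by a form of bidegree (even, even). We conjugate by $e^b$, which turns $d$ into $d+db\,\w$, and we use the Levi-Civita connection of $g$. The automorphism of $\CL$ which is $\pm1$ on $C_\pm$ now exchanges $\xi\w$ and $i_{\xi^\sharp}$. Thus, in an orthonormal frame $v_i$,
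\[
D'_+-D'_-=\sum_ii_{v_i}\nabla_{v_i}-(db\,\w)^*=-(d+db\,\w)^*.
\]
Hence $D'_\pm=D_\pm$. Finally $\Delta=-4D_+^2=4D_-^2$ maps sections of $F^{p,q}$ to sections of $F^{p+2,q}\cap F^{p,q+2}=F^{p,q}$.
\end{proof}

\begin{lem}\label{exact}
Let a finite dimensional $\Z_2\times\Z_2$-graded space have subspaces $F^{p,q}$ of bidegree $(p,q)$, which vanish if $p<0$ or $q<0$ and satisfy \eqref{cap}. Let $D_\pm$ be anticommuting operators with $D_+F^{p,q}\subset F^{p+1,q}$, $D_-F^{p,q}\subset F^{p,q+1}$ and $D_+^2=-D_-^2=c$, a nonzero scalar. Then the complex $Y^k=\sum_{p+q=k}F^{p,q}$ with differential $D_++D_-$ is exact.
\end{lem}
\begin{proof}
By \eqref{cap}, $Y^\bullet/Y^{\bullet-2}$ is the total complex of the bounded double complex with terms $F^{p,q}/(F^{p-2,q}+F^{p,q-2})$. We claim that its rows are exact. Let $x\in F^{p,q}$ and $D_+x=y+y'$ with $y\in F^{p-1,q}$ and $y'\in F^{p+1,q-2}$. Then
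\[
cx-D_+y=D_+y'\in F^{p,q}\cap F^{p+2,q-2}=F^{p,q-2},
\]
which proves the claim. So $Y^\bullet/Y^{\bullet-2}$ is exact, and $H^{k-2}(Y)\to H^k(Y)$ is onto. Since $Y^k=0$ for $k<0$, the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of theorem \ref{splitthm}]
A covector $\xi\ne0$ is null, so its components satisfy $\xi_+^2=-\xi_-^2\neq0$. Lemma \ref{exact} with $D_\pm=\xi_\pm$ shows that $\widehat\#_\Phi$ is elliptic. By proposition \ref{sat}, $\#_\Phi$ is elliptic at degree $1$.

By lemma \ref{Dpm} the self-adjoint operator $\Delta$ commutes with the orthogonal projection to $F^{p,q}$. So its spectral projections preserve $\Gamma(F^{p,q})$. Lemma \ref{exact} then shows that $\widehat\#_\Phi$ is exact on each eigenspace with eigenvalue $\lambda>0$.

By ellipticity, a class in $H^k(\widehat\#_\Phi)$ has a representative $h$ orthogonal to $d\Gamma(\hE^{k-1})$. For $\lambda>0$ the eigencomponent $h_\lambda$ lies in $d\Gamma(\hE^{k-1})$, so $\|h_\lambda\|^2=(h,h_\lambda)=0$. Thus $\Delta h=0$, and $\hat p^k$ is injective. For $k=1$, the values of $h$ on the flat sections $\phi_j$ are harmonic forms, and they determine $h$. So $p^1$ is injective.

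Theorem \ref{main} now gives charts of $\M_\B(X)$. They are analytically compatible, since $P_\B$ is an analytic embedding in each of them. For the Hausdorff property it suffices to show that equivalence is a closed relation. Let $\Psi_j\to\Psi$ and $\Psi'_j=e^{d\gamma_j}\w f_j^*\Psi_j\to\Psi'$. The associated metrics and $2$-forms converge, and they satisfy $g'_j=f_j^*g_j$ and $b'_j=f_j^*b_j+d\gamma_j$. The diffeomorphism group acts properly on metrics \cite{Eb}, so a subsequence of $f_j$ converges in $\mathrm{Diff}_0(X)$. Then $d\gamma_j$ converges to an exact form. Hence $\Psi'$ is equivalent to $\Psi$.
\end{proof}

\subsection{The four special orbits}
The generalized Calabi-Yau (metrical), hyperK\"ahler, $G_2$ and $\Spin(7)$ orbits of \cite{Go2} are those of
\[
(\Omega,e^{\ii\omega}),\quad(e^{\ii\omega_I},e^{\ii\omega_J},e^{\ii\omega_K}),\quad(\vol_7-\phi_{G_2},\,1-\psi_{G_2}),\quad1-\phi_{\Spin}+\vol_8 .
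\]
A complex form counts as a pair of real forms, and orientations are as in \cite{Wi}.

\begin{thm}\label{four}
These four orbits are split.
\end{thm}
\begin{proof}
Take $C_\pm=\{v\pm g(v)\}$ for the standard metric. Let $\kk_\pm$ be two copies of $\mathfrak{su}(m)$, $\mathfrak{sp}(m)$, $\mathfrak g_2$ or $\mathfrak{spin}(7)$ respectively. Forms are tensor products of two spinors, and the invariant forms are spanned by products of invariant spinors \cite{Wa,Wi}. In the Calabi-Yau, $G_2$ and $\Spin(7)$ cases the invariant forms have dimension $4$, $2$ and $1$, and the components of $\Phi_V$ span them. These orbits are therefore split.

In the hyperK\"ahler case $n=4m$ and $C_\pm\otimes\C=Q_\pm\otimes\C^2$, where $Q_\pm$ is a symplectic space of dimension $2m$. For $(z,w)\in\mathbb P^1\times\mathbb P^1$ the subspace $L=Q_+\otimes z\oplus Q_-\otimes w$ is maximal isotropic. Let $\ell_{z,w}\subset S\otimes\C$ be the line which it annihilates. The $\mathfrak{sp}(m)$-invariant spinors form the irreducible $\SL_2$-module $\mathrm{Sym}^m\C^2$ \cite{Wa}. Hence the lines $\ell_{z,w}$ span the invariant forms. We have to show that each $c\in A^3$ annihilates all of them.

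The forms $e^{\pm\ii\omega_I}$ span the lines $\ell_{z,w}$ for which $z,w$ are the two eigenlines of $I$ in $\C^2$, and likewise for $J$ and $K$. So $c$ annihilates the lines over the set
\[
\Sigma=\{(0,\infty),(\infty,0)\}\cup\{(z,-z)\mid z^4=1\}
\]
of six points. The element $c$ defines a holomorphic section of $\Hom(\ell,\CL^3\ell)$. This bundle is an extension of $\w^3(W_\C/L)$ by $W_\C/L$, and
\[
W_\C/L=Q_+\otimes\cO(1,0)\oplus Q_-\otimes\cO(0,1).
\]
It is thus enough to show that a section of $\cO(p,q)$ with $p+q\in\{1,3\}$ which vanishes on $\Sigma$ is zero. This is clear if $pq=0$. By symmetry it remains to treat a section $f(z)+wh(z)$ of $\cO(2,1)$, where $\deg f,\deg h\le2$. The first two points give $h(0)=0$ and $\deg f\le1$. The other four give $f=zh$. Hence $f=h=0$.
\end{proof}

\begin{prop}\label{HK}
For $m\ge2$, the generalized hyperK\"ahler orbit in dimension $4m$ is not elliptic at degree $2$, and $p^2$ fails to be injective for some structure on a torus.
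\end{prop}
\begin{proof}
We complexify, so that $\Phi_V$ becomes six forms indexed by $\Sigma$. Let $\xi\ne0$ be a covector. Its quaternionic line gives symplectic planes $Q'_\pm\subset Q_\pm$ with $\xi_\pm\in Q'_\pm\otimes\C^2$. Choose nonzero $e_\pm\in Q_\pm$ orthogonal to $Q'_\pm$. For each $x\in\Sigma$ choose an element $t_x$ of the line $(e_+\otimes\C^2)(e_-\otimes\C^2)\ell_x$. We identify this line with the fibre of $\cO(1,1)$ at $x$.

For $0\neq f\in Q'_+$, the spaces $f\otimes\C^2$, $e_+\otimes\C^2$ and $e_-\otimes\C^2$ are mutually orthogonal. Their triple products act on $\ell$ through sections of $\cO(2,1)$, and they span all these sections. Since $h^0(\cO(2,1))=6$, the previous proof shows that such sections take arbitrary values on $\Sigma$. The same holds for $f\in Q'_-$. Therefore $(\xi\w t_x)_{x\in\Sigma}$ lies in $\E^2\otimes\C$, and it is annihilated by $\xi\w$.

Suppose that it equals $\xi\w a\Phi_V$ with $a\in\CL^2\otimes\C$. Then in $\w^2(W_\C/L)$ the difference $t_x-a$ is divisible by $\xi$. Take bases of $Q_\pm$ which contain $e_\pm$ and a basis of $Q'_\pm$. The $e_+\w e_-$ component of $a$ is a section of $\cO(1,1)$, and it takes the value $t_x$ at each $x$. This is impossible for general $t_x$, since $h^0(\cO(1,1))=4<6$. The last assertion follows from theorem \ref{par} below.
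\end{proof}

\section{Parallel structures}

\subsection{Ellipticity implies injectivity}
We call a metric \emph{admissible} if its restricted holonomy is $K=K_1\times\dots\times K_r$ acting on $V=V_0\oplus V_1\oplus\dots\oplus V_r$, where the action on $V_0$ is trivial and each $K_i$ is one of
\[
\mathrm{SO}(m),\quad\mathrm U(m),\quad\mathrm{SU}(m),\quad\mathrm{Sp}(m),\quad G_2,\quad\Spin(7)
\]
in its standard representation $V_i$. Each $K_i$ is transitive on the unit sphere of $V_i$. By the theorems of de Rham and Berger, this excludes only metrics with an irreducible symmetric or quaternion-K\"ahler local factor. In particular all Ricci-flat metrics are admissible \cite[chapter 10]{Be}.

\begin{thm}\label{hodge}
Let $g$ be an admissible metric on $X$. Let $E'$ and $E$ be parallel subbundles of $\oplus^l\w^*T^*$ such that, for every covector $\xi\neq0$, the kernel of $\xi\w$ on $E$ is $\xi\w E'$. Then every closed section of $E$ is the sum of a harmonic form and an element of $d\Gamma(E')$.
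\end{thm}

We prove this in \S4-2. It has the following consequence.

\begin{thm}\label{par}
For a system $\Phi_V$ and a degree $k$ the following are equivalent.
\begin{enumerate}
\item The symbol sequence of $\Phi_V$ is exact at degree $k$ for all $\xi\neq0$.
\item The map $p^k$ is injective for every $\Phi$ on a compact manifold which is parallel for an admissible metric and equals $\Phi_V$ in some frame.
\item The map $p^k$ is injective for the constant structure $\Phi_V$ on every torus $V/\Lambda$.
\end{enumerate}
In particular every topological orbit is elliptic. A structure which is parallel for an admissible metric satisfies the local Torelli theorem if $\#_\Phi$ is elliptic at degree $1$. It is also unobstructed if $\#_\Phi$ is elliptic at degrees $1$ and $2$.
\end{thm}
\begin{proof}
If $\Phi$ is parallel, so are the bundles $\E^k$. Thus theorem \ref{hodge} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. Assume (3), and let $u\in\E^k$ satisfy $\xi\w u=0$. Choose $\Lambda$ with $\xi(\Lambda)\subset2\pi\Z$. The form $\cos\xi(x)\,u$ is exact, so it is $d\beta$ with $\beta\in\Gamma(\E^{k-1})$. The Fourier coefficient $\beta'$ of $\sin\xi(x)$ in $\beta$ satisfies $\xi\w\beta'=u$. This proves (1). The last two assertions follow from theorem \ref{main} and proposition \ref{sat}.
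\end{proof}

\begin{rem}\rm
Theorem \ref{hodge} is false on $\mathbb HP^m$ for $m\geq2$. Take $E'=0$ and let $E\subset\w^2T^*$ be the bundle of holonomy algebras. It contains no nonzero decomposable form, so the hypothesis on symbols holds. But for a Killing field $v\neq0$, the form $dv^\flat$ is a nonzero exact section of $E$.
\end{rem}

\subsection{Identities from flat space}
For $K=K_i$, let $\cR^0\subset\w^2V^*\otimes\kk$ be the space of curvature tensors satisfying the first Bianchi identity. Let $\cR^1\subset V^*\otimes\cR^0$ be defined by the second Bianchi identity, and let
\[
\cR^q=(\mathrm{Sym}^qV^*\otimes\cR^0)\cap(\mathrm{Sym}^{q-1}V^*\otimes\cR^1)
\]
be its prolongations. We use the following theorem of Bryant \cite[\S1.6 and Table I]{Br}.

\emph{For each of the six kinds of groups above, the structure equations of torsion-free $K$-structures are involutive: the tableau $\cR^1\subset V^*\otimes\cR^0$ is involutive and the torsion of the system vanishes.}

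For a product $K$ we let $\cR^q$ be the direct sum over the factors. A \emph{$K$-manifold} is a product of an open subset of $V_0$ and of manifolds with torsion-free $K_i$-structures, not necessarily complete. In a $K$-frame, let $r_q$ be the orthogonal projection of $\nabla^qR$ to $\cR^q$, where $\nabla$ is now the Levi-Civita connection.

\begin{lem}\label{jets}
\begin{enumerate}
\item The tensor $\nabla^qR-r_q$ is a universal polynomial in $r_0,\dots,r_{q-1}$.
\item Every point of $\cR^0\times\dots\times\cR^q$ is a value of $(r_0,\dots,r_q)$ on some $K$-manifold.
\item If the components $\xi_1,\dots,\xi_r$ of $\xi\in V$ are nonzero, then $i_\xi:\cR^{q+1}\to\cR^q$ is onto for all $q\ge0$.
\end{enumerate}
\end{lem}
\begin{proof}
It is enough to treat one factor. For $q\geq1$ the tensor $\nabla^qR$ lies in $(V^*)^{\otimes(q-1)}\otimes\cR^1$. By the Ricci identity, its failure to be symmetric in the $q$ derivatives is a polynomial in lower derivatives of $R$. This gives (1) by induction.

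The prolongations of an involutive system are involutive \cite[chapter VI]{BCG}. Here the successive prolongations are affine bundles with fibre coordinates $r_2,r_3,\dots$. The Cartan-K\"ahler theorem gives a solution through each of their points, which is (2). Equality in Cartan's test for the involutive tableau $\cR^q$ includes the surjectivity of $i_\xi:\cR^{q+1}\to\cR^q$ for generic $\xi$. Since $K$ is transitive on the sphere, this gives (3) for $q\geq1$.

For $q=0$, note that $\cR^0\otimes\C$ is spanned by the tensors $(\zeta\w\eta)^{\otimes2}$ with $\zeta\w\eta\in\kk\otimes\C$. For $\mathrm{SO}(m)$ and $\mathrm U(m)$ this is polarization. In the other cases $\cR^0\otimes\C$ is irreducible \cite{Sa}, and $\kk$ contains the algebra $\mathfrak{su}(2)$ of a subspace $\C^2$, whose complexification contains $dz_1\w d\bar z_2$. Now $\zeta\otimes(\zeta\w\eta)^{\otimes2}$ lies in $\cR^1\otimes\C$, and $i_\xi$ maps it to $\zeta(\xi)(\zeta\w\eta)^{\otimes2}$. The factor $\zeta(\xi)$ is nonzero on a dense subset of the $K$-orbit of $(\zeta,\eta)$. So $i_\xi$ is onto.
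\end{proof}

Each $K$-equivariant endomorphism of $\oplus^lS\otimes\C$ acts on the forms of every $K$-manifold.

\begin{prop}\label{flat}
Let $P$ be a noncommutative polynomial in $d$ and in $K$-equivariant endomorphisms. If $P$ vanishes on the Euclidean space $V$, then it vanishes on every $K$-manifold.
\end{prop}
\begin{proof}
By the Ricci identity $P=\sum_jB_j\nabla^{(j)}$, where $\nabla^{(j)}$ is the symmetrized $j$-th derivative. By lemma \ref{jets}(1), the entries of $B_j$ in a $K$-frame are universal polynomials in $r_0,r_1,\dots$. They have no constant term, since $P$ vanishes on $V$.

Suppose that they are not all zero, and let $j$ be the largest index with $B_j\ne0$. Choose $\xi$ as in lemma \ref{jets}(3) so that some entry $f$ of $B_j(\xi,\dots,\xi)$ is a nonzero polynomial. Let $r_q$ be the last variable on which $f$ depends.

The Hodge Laplacian $\Delta$ commutes with $d$. By the Weitzenb\"ock formula it also commutes with the equivariant endomorphisms \cite{Ch}. Thus $[\Delta,P]=0$. The term of order $j+1$ in this commutator has symbol $-2(\nabla_\xi B_j)(\xi,\dots,\xi)$. Therefore
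\[
\sum_{p\le q}\frac{\partial f}{\partial r_p}(\nabla_\xi r_p)=0
\]
on every $K$-manifold. By lemma \ref{jets}(1), $\nabla_\xi r_p$ is $i_\xi r_{p+1}$ plus a polynomial in $r_0,\dots,r_p$. By (2) the displayed equation is an identity of polynomials. The only term containing $r_{q+1}$ is $(\partial f/\partial r_q)(i_\xi r_{q+1})$. So $\partial f/\partial r_q=0$ by (3), a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{hodge}]
Let $\pi$ and $\pi'$ be the orthogonal projections to $E$ and $E'$. Since $d=\sum dx^i\w\nabla_i$, we have $d\Gamma(E')\subset\Gamma(E)$. By hypothesis the operator
\[
\Box=\pi(d\pi'd^*+d^*d)\pi
\]
is elliptic on $E$. A closed section of $E$ lies in $\ker\Box+d\Gamma(E')$, so we must show that $\ker\Box\subset\ker\Delta$.

The universal cover is a $K$-manifold $V_0\times X_1\times\dots\times X_r$. Passing to a finite cover of $X$, we may assume that deck transformations do not permute the factors. Let $\deg_i$ be the operator counting the degree of a form along $X_i$. The following operators are polynomials of the kind allowed in proposition \ref{flat}:
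\[
d^*=\pm*d*,\quad d_{(i)}=[\deg_i,d],\quad\Delta_i=d_{(i)}d_{(i)}^*+d_{(i)}^*d_{(i)},\quad\partial_v=di_v+i_vd\ \ (v\in V_0).
\]
For $i\ge1$ the nonnegative symmetric operators $\Delta_i$ descend to $X$. By the proposition they commute with each other, with $\pi$ and with $\Box$. So the finite dimensional space $\ker\Box$ is spanned by sections $u$ with $\Delta_iu=\lambda_iu$ and $\lambda_i\ge0$.

Let $\sigma(\xi)$ be the symbol of $\Box$. The coefficients of its characteristic polynomial are $K$-invariant, so they are polynomials in $\xi_0,|\xi_1|^2,\dots,|\xi_r|^2$. The Cayley-Hamilton theorem gives an identity $\chi\,\pi=\sum_{j\geq1}\chi_j\sigma^j$, where $\chi=\det\sigma$ and the $\chi_j$ are such polynomials. Replace $\xi_0$ by $-\ii\partial$, $|\xi_i|^2$ by $\Delta_i$ and $\sigma$ by $\Box$. We obtain an identity of operators on $V$, and hence on the universal cover. It gives
\[
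\chi(-\ii\partial,\lambda_1,\dots,\lambda_r)\,u=0.
\]
On each leaf $V_0\times\{y\}$ the section $u$ is a bounded vector valued function. Its Fourier transform is supported in $\{\xi_0\mid\chi(\xi_0,\lambda)=0\}$. By ellipticity this set is empty if $\lambda\neq0$, and it is contained in $\{0\}$ if $\lambda=0$. So if $u\ne0$, then $\lambda=0$ and $u$ is a bounded polynomial, hence constant, on each leaf. Thus $\Delta u=0$.
\end{proof}

\section{The remaining hypotheses}

\subsection{Two examples}
We first show that ellipticity cannot be dropped from theorem \ref{main}.

\begin{prop}\label{torus}
On $X=(\R/2\pi\Z)^3$ the structure $\Phi=dx^1+\sqrt2\,dx^2$ is topological, but the period map is not injective on any neighborhood of $[\Phi]$.
\end{prop}
\begin{proof}
Here $\E^0=\R\oplus T^*\w\Phi$, while $\E^1$ consists of all odd forms and $\E^2$ of all even forms. So $p^2$ is injective. For integral $\xi\ne0$ we have $|\xi\w\Phi|\ge c/|\xi|$ with $c>0$. By Fourier series every exact $3$-form is $d(\gamma\w\Phi)$ for a smooth $\gamma$. So $p^1$ is injective.

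Approximate $\Phi$ by a real multiple $\theta$ of $dy$, where $y=m_1x^1+m_2x^2$ with integers $m_i$. The structures $\Psi_t=\theta+t\cos y\,\vol$ lie in the orbit of $\Phi$ and all have the same periods. If $\Psi_t=e^{d\gamma}\w f^*\Psi_0$, then $f^*\theta=\theta$ and $t\cos y\,\vol=d\gamma\w\theta$. Multiplying by $\cos y$ and integrating gives $t=0$.
\end{proof}

Next, a compact isotropy group does not suffice in theorem \ref{splitthm}, and degree $2$ is needed in the last assertion of theorem \ref{par}.

\begin{prop}
On a K3 surface with a hyperK\"ahler metric let $\Phi=(1,\omega_I,\omega_J,\omega_K,\vol)$. Then the isotropy group is compact, $\#_\Phi$ is elliptic at degree $1$, and $p^1$ is injective, but $\Phi$ is obstructed.
\end{prop}
\begin{proof}
Write $a\in\CL^2$ as $b+\lambda+B+\beta$, with $b$ a $2$-form, $\lambda$ a scalar, $B\in\mathfrak{gl}(4)$ acting as a derivation, and $\beta$ a $2$-vector. Comparing degrees shows that $A^2=\mathfrak{su}(2)$.

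Suppose $\xi\w a\Phi=0$. The first component gives $\lambda=0$ and $b=\xi\w\eta$. The next three show that $\beta$ is anti-self-dual, and then $\xi\w i_\beta\vol=0$ gives $\beta=0$. The forms $B\omega_I,B\omega_J,B\omega_K$ are divisible by $\xi$, so they are determined by their self-dual parts. These parts range over a space of dimension $4$, which is the dimension of $\{\xi\w i_v\Phi\}$. So $a\Phi\in\xi\w\E^0$. By theorem \ref{par}, $p^1$ is injective.

If $\alpha$ is an anti-self-dual harmonic form, $(0,0,0,0,\alpha)$ is a closed section of $\E^1$. Suppose that it is tangent to a family of structures. The last component $\psi_0+\psi_2+\psi_4$ of the family is a closed pure spinor. So $\psi_0$ is constant on $X$ and $\psi_2^2=2\psi_0\psi_4$. At second order this says that $\alpha$ has constant length. But these forms $\alpha$ make up a $19$-dimensional space of sections of a bundle of rank $3$, so some $\alpha\neq0$ has a zero.
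\end{proof}

\subsection{Generalized $\SL_m(\C)$ structures}
Such a structure is a closed nondegenerate complex pure spinor $\phi$ on a manifold of dimension $2m$. Let $L$ be its annihilator and put $U_j=\w^j\bar L\cdot\phi$. Then $d=\partial+\bar\partial$, where $\bar\partial$ raises $j$ by one and $\partial$ lowers it. By \cite[\S4-1]{Go2} the orbit is elliptic and
\[
\E^0=U_1,\qquad\E^1=U_0\oplus U_2,\qquad\E^2=U_1\oplus U_3 .
\]
The Mukai pairing $(\,,)$ pairs $U_j$ perfectly with $U_{2m-j}$ and trivially with the other summands, and $\int(dx,y)=\pm\int(x,dy)$. Part (1) below is close to Hitchin's variational treatment of dimension six \cite{Hi}. Part (2) uses the torus bundles of \cite{GP}.

\begin{thm}\label{SL}
\begin{enumerate}
\item For $m\le3$, a generalized $\SL_m(\C)$ structure with $p^1$ injective is topological, and hence unobstructed.
\item For every $m\ge4$ there is an obstructed generalized $\SL_m(\C)$ structure with $p^1$ injective.
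\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $x=dy\in\Gamma(\E^2)$. Write $x=d_1w+h$ with $d_1^*h=0$. Let $\mu$ be the form for which $\int(\cdot,\mu)$ is the $L^2$ product with $h$. Then $d\mu$ pairs trivially with $\E^1$, and $\|h\|^2=\int(x,\mu)=\pm\int(y,d\mu)$.

If $m=1$ then $d\mu=0$. If $m=2$ then $d\mu=f\phi$, and $\int(d\mu,d\bar\mu)=0$ forces $f=0$. If $m=3$ then $d\mu\in\Gamma(\E^1)$. Since $p^1$ is injective, $d\mu=d\mu_0$ with $\mu_0\in\Gamma(U_1)$, and $\int(x,\mu)=\int(x,\mu_0)=0$. In all cases $h=0$, so $p^2$ is injective.

(2) \emph{The manifold.} Let $Y$ be a K3 surface of Picard number at least $12$ with a free holomorphic involution $\iota$, for example the Kummer surface of a product of two elliptic curves. The holomorphic $2$-form satisfies $\iota^*\Omega=-\Omega$. The invariant part of $H^2(Y)$ has rank $10$ and contains a K\"ahler class. So the anti-invariant part of $H^{1,1}(Y,\R)$ is negative definite and contains two independent integral classes. Represent them by anti-invariant real $(1,1)$-forms $\gamma_1,\gamma_2$ and put $\gamma=\gamma_1+\ii\gamma_2$.

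Let $M\to Y$ be a principal $2$-torus bundle with a complex connection form $\theta$ such that $d\theta=\gamma$. The closed form $\Omega\w\theta$ makes $M$ a complex threefold. Since $Y$ is simply connected, $\iota$ lifts to $M$ with $\iota^*\theta=-\theta$. The square of the lift is a translation of order at most $2$, so after doubling $\gamma$ the lift is an involution. Let $T$ be a torus of dimension $2m-6$ with a constant symplectic form $\sigma$. Put
\[
X=(M\times T)/(\iota,-1),\qquad\phi=\Omega\w\theta\w e^{\ii\sigma}.
\]

\emph{The map $p^1$ is injective.} Write $H^j$ for the cohomology of $(U_\bullet,\bar\partial)$. On $T$ it is the space of constant sections of $U_j$, on which $-1$ acts by $(-1)^j$. On $M$ it is $\oplus_{q-p=j-3}H^{p,q}$. The complex torus acts trivially on Dolbeault cohomology, so we may compute with invariant forms, using $\bar\partial\theta=\gamma$ and $\bar\partial\bar\theta=0$. For a closed $(1,1)$-form $x$ on $Y$ with $\int x\w\gamma=0$, choose a $(2,1)$-form $\eta$ on $Y$ with $d\eta=\gamma\w x$. Put $\rho_x=\theta\w x-\eta$. Omitting wedge signs, the Gysin sequence gives
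\[
H^0(M)=\langle\Omega\theta\rangle,\quad H^1(M)=\langle\Omega,\ \Omega\theta\bar\theta\rangle,\quad H^2(M)=\langle\Omega\bar\theta,\ \theta\,\vol_Y,\ \rho_x\rangle,
\]
where $[x]$ runs over a basis of $[\gamma]^\perp\subset H^{1,1}(Y)$. All these representatives are $d$-closed.

By the K\"unneth formula, $H^0(X)\oplus H^2(X)$ is represented by a space $R$ of closed sections of $\E^1$. It is spanned by products of constant forms on $T$ with
\[
\Omega,\quad\Omega\theta\bar\theta,\quad\Omega\theta,\quad\Omega\bar\theta,\quad\rho_x\ \ (\iota^*x=-x,\ \iota^*\eta=\eta).
\]
The remaining classes of $H^2(M)$ are anti-invariant and do not descend to $X$. The pairing $\int_M\alpha\w\bar\beta$ is nondegenerate on the span of the displayed forms. Indeed the first two pair with each other, the next two pair with themselves, and on the $\rho_x$ it is a multiple of the definite form $\int_Yx\w\bar x$. Hence $R$ injects into de Rham cohomology.

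Now let $\alpha$ be a closed section of $\E^1$. Its $U_2$-component is $\bar\partial$-closed. Subtracting elements of $R$ and of $d\Gamma(U_1)$, we arrive at a closed section of $U_0$, which is a constant multiple of $\phi$. So $R$ spans $H^1(\#_\phi)$, and $p^1$ is injective.

\emph{The obstruction.} Choose $x$ in the complex span of $\gamma_1,\gamma_2$ with $\int x\w\gamma=0$ and $\int x\w\bar\gamma\neq0$. Choose a constant $1$-form $\zeta\neq0$ on $T$, and a constant $\nu\in U_{2m-7}(T)$ with $(\zeta\w e^{\ii\sigma},\nu)\neq0$. Let $a'$ be a section of $\CL^2\otimes\C$ on $M$ with $a'\cdot\Omega\theta=\rho_x$, and put $a=a'+\bar\theta\w\zeta$. Then $a\phi\in R$.

Suppose that $a\phi$ is the initial velocity of a family $\phi_t$ of structures, and work on $M\times T$. The curve of pure spinors $e^{-ta}\phi_t$ has zero initial velocity. So its second derivative $\ddot\phi_0-a^2\phi$ lies in $\E^1$. The exact form $d(\bar\theta\w\nu)=\bar\gamma\w\nu$ lies in $U_{2m-4}$ and pairs trivially with $\E^1$. Since $\ddot\phi_0$ is closed, we get $\int(a^2\phi,\bar\gamma\w\nu)=0$. On the other hand,
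\[
a^2\phi\equiv(a')^2\phi+2\,\bar\theta\w\zeta\w\rho_x\w e^{\ii\sigma}\pmod{\E^1}.
\]
The first term contributes nothing, because $(e^{\ii\sigma},\nu)=0$. The second contributes
\[
\pm2\int_M\theta\w\bar\theta\w x\w\bar\gamma\cdot\int_T(\zeta\w e^{\ii\sigma},\nu)\neq0.
\]
This contradiction shows that $\phi$ is obstructed.
\end{proof}

\end{document}
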